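\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\im}{Im}

\title[Equal simplest quartic fields]
{Equal simplest quartic fields: a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The simplest quartic field $K_n$ is generated by a root of
\[
 f_n(X)=X^4-nX^3-6X^2+nX+1.
\]
Zhang showed that the only equalities between fields with different
positive integral parameters are
\[
 K_1=K_{103},\qquad K_2=K_{22},\qquad K_4=K_{956},
\]
after Hoshi had settled the case in which one parameter is at most $1000$.
We give a direct proof that no equality occurs beyond Hoshi's range.

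An equality of fields produces a Gaussian integer of known argument and
bounded modulus.  One inequality then makes it parallel to two linearly
independent Pad\'e approximants, whose properties we prove from scratch.
Thue equations, continued fractions and the estimates of
Lettl--Peth\H{o}--Voutier do not enter this argument.
\end{abstract}

\maketitle

\section{Introduction}

Given a positive integer $n$, write $K_n$ for the field generated over $\Q$
by a root of
\[
 f_n(X)=X^4-nX^3-6X^2+nX+1.
\]

These fields go back to M.-N.~Gras \cite{Gras}, who showed that they are
cyclic of degree $4$ unless $n=3$.  Hoshi \cite{Hoshi} translated the
equation $K_m=K_n$ into a family of Thue equations and found all its
solutions with $\min\{m,n\}\le1000$.  Pincus and Washington
\cite[Theorem~1]{PW} used squares in recurrent sequences to show that
certain even parameters, including every $n\equiv2\pmod4$, share their
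field with at most one other parameter.  The problem was settled by Zhang
\cite[Theorem~1.1]{Zhang}, and our purpose is to simplify the proof of that
result.

\begin{theorem}[Zhang]\label{thm:main}
Two different positive integers $m,n$ satisfy $K_m=K_n$ if and only if
\[
 \{m,n\}\in\bigl\{\{1,103\},\{2,22\},\{4,956\}\bigr\}.
\]
\end{theorem}

The issue is to rule out $K_a=K_b$ for $1000<a<b$.  Zhang takes the solution
of a Thue equation supplied by Hoshi's correspondence and bounds it from
below by means of an identity in $\Z[\ii]$.  Results of Lettl, Peth\H{o} and
Voutier \cite{LPV} show that the solution gives a convergent to one of two
roots of $f_a$.  Three continued-fraction expansions are then examined.
Five early convergents are eliminated individually, and the others by upper
bounds that are proved in \cite{LPV} by the hypergeometric method.

We retain Zhang's division at $1000$ and a form of the Gaussian identity,
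but we work with arguments of Gaussian integers.  This leaves one angle to
approximate and one exceptional point to eliminate, with no parity cases.
Moreover, crude bounds for the Pad\'e approximants now suffice.  They can be
proved in about a page, so nothing from \cite{LPV} is needed.

The approximants themselves are the classical ones of Thue, Siegel and
Baker, and the use of two consecutive approximants is a standard part of
their method.  Chen and Voutier applied this method to $f_n$, and
Proposition~\ref{prop:pade} is a variant of the lemmas in
\cite[Section~2]{CV}.  Our proof replaces their contour integrals and
determinant recurrence by one differential recursion, in the manner of
Hermite's proof that $\pi$ is irrational.

Section~\ref{sec:literature} states the two results that we quote.  Both are
also used in \cite{Zhang}.  Sections~\ref{sec:angle}--\ref{sec:large} treat
the parameters above $1000$, and Section~\ref{sec:proof} deduces the theorem.

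\section{Results quoted from the literature}\label{sec:literature}

\begin{theorem}[Gras]\label{thm:gras}
If $n\neq3$ is a positive integer, then $f_n$ is irreducible and $K_n$ is a
cyclic extension of $\Q$ of degree $4$.
\end{theorem}

\noindent
See \cite[Proposition~6]{Gras} or \cite[Section~4]{Hoshi}.  At the omitted
parameter we have $f_3=(X^2+X-1)(X^2-4X-1)$, so $K_3=\Q(\sqrt5)$.  In all
cases $K_n$ contains every root of $f_n$.

\begin{theorem}[Hoshi]\label{thm:hoshi}
Suppose that $a<b$ are positive integers other than $3$, and that
$a\le1000$.  Then $K_a=K_b$ exactly when $(a,b)$ is $(1,103)$, $(2,22)$ or
$(4,956)$.
\end{theorem}

\noindent
This is the computational result \cite[Theorem~8.1 and Tables~2--3]{Hoshi};
it is recalled in this form in \cite[Section~1]{PW}.  We use it only in
Section~\ref{sec:proof}.

\section{An angle attached to an equality of fields}\label{sec:angle}

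For a nonzero integer $n$, put
\[
 \varphi_n=\frac14\arctan\frac4n.
\]
Then $\varphi_{-n}=-\varphi_n$ and $|\varphi_n|<1/|n|$, and $n+4\ii$ is a
real multiple of $e^{4\ii\varphi_n}$.  For real $X$ we have
$4f_n(X)=\im\bigl((n+4\ii)(X-\ii)^4\bigr)$.  Since
$\cot t-\ii=e^{-\ii t}/\sin t$, the roots of $f_n$ are
\[
 \cot(\varphi_n+j\pi/4),\qquad j\bmod 4.
\]
They are permuted cyclically by $g(X)=(X-1)/(X+1)$, because
$g(\cot t)=\cot(t+\pi/4)$.

\begin{proposition}\label{prop:angle}
Suppose that $K_a=K_b$ for integers $1000<a<b$.  Then there are
$N\in\{b,-b\}$ and a Gaussian integer $z=x+\ii y$ such that
\[
 \arg z=\varphi_a-\varphi_N,\qquad
 |z|>\frac a2,\qquad
 |z|^4<5ab,\qquad
 x\neq ay.
\]
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:gras}, the common field has an automorphism $\sigma$
sending $\cot\varphi_a$ to $\cot(\varphi_a+\pi/4)$.  It commutes with $g$,
so it has order $4$.  Write $\sigma(\cot\varphi_b)=g^j(\cot\varphi_b)$.
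Then $j$ is odd, since $\sigma^2$ cannot fix the generator $\cot\varphi_b$.
Hence for $N=b$ or $N=-b$ we have
\[
 \sigma(\cot\varphi_N)=\cot(\varphi_N+\pi/4).
\]
Put $\delta=\varphi_a-\varphi_N$, so that $0<\delta<2/a$.  The subtraction
formula for the cotangent shows that $\sigma$ fixes $\cot\delta$.  Thus
$\cot\delta=x/y$ with coprime positive integers $x,y$.  The number
$z=x+\ii y$ has argument $\delta$, and $1\le y=|z|\sin\delta$ gives
$|z|>a/2$.

Comparing arguments, we find that
\begin{equation}\label{eq:gaussian}
 (a+4\ii)(N-4\ii)=kz^4
\end{equation}
for some nonzero $k\in\R\cap\Q(\ii)=\Q$.  The denominator of $k$ divides
$z^4$ in $\Z[\ii]$.  No rational prime divides $z$, and odd primes are
squarefree in $\Z[\ii]$, so no odd prime divides $z^4$.  Also $8\nmid z^4$,
because $(1+\ii)^2\nmid z$.  Therefore $|k|\ge1/4$, and
\[
 |z|^4\le4\,|a+4\ii|\,|b+4\ii|<5ab.
\]

Finally, suppose that $x=ay$, that is, $z=a+\ii$.  By \eqref{eq:gaussian},
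$N-4\ii$ is a real multiple of
\[
 (a-4\ii)(a+\ii)^4=a(a^4+10a^2-15)+4(5a^2-1)\ii.
\]
As $N$ is an integer and $5a^2-1$ is prime to $a$, it follows that $5a^2-1$
divides
\[
 25(a^4+10a^2-15)=(5a^2-1)(5a^2+51)-324.
\]
This is impossible, since $5a^2-1>324$.
\end{proof}

The rationality of $\cot\delta$ is Hoshi's criterion
\cite[Theorem~1.1 and Section~3]{Hoshi} in trigonometric form, and
\eqref{eq:gaussian} is a version of the identity in \cite[Section~3]{Zhang}.

\section{Approximations to the angle
\texorpdfstring{$\varphi_a$}{phi(a)}}\label{sec:pade}

\begin{proposition}\label{prop:pade}
Let $a$ be a positive integer, and put $A=|a+4\ii|$ and $q=a/16$.  There are
Gaussian integers $w_1,w_2,\ldots$, with $w_1=a+\ii$, such that for every
$r\ge1$:
\begin{enumerate}
\item[(i)] $|w_r|\le A(4A)^{r-1}$;
\item[(ii)] $|\im(w_re^{-\ii\varphi_a})|<1/(2aq^r)$;
\item[(iii)] $w_r$ and $w_{r+1}$ are linearly independent over $\R$.
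\end{enumerate}
\end{proposition}

\begin{proof}
Put $\nu=1/4$, $\theta=4\varphi_a$ and $\alpha=a+4\ii=Ae^{\ii\theta}$.
Define
\[
 c_{r,k}=\binom{r+\nu}{k}\binom{r-\nu}{r-k},
 \qquad
 w_r=\frac12\sum_{k=0}^r c_{r,k}\,\alpha^k\bar\alpha^{r-k},
\]
with $c_{r,k}=0$ unless $0\le k\le r$.  Then
$w_1=(5\alpha+3\bar\alpha)/8=a+\ii$.  The $c_{r,k}$ are nonnegative, and
Vandermonde's identity gives $\sum_kc_{r,k}=\binom{2r}{r}\le2^{2r-1}$ for
$r\ge1$.  This proves (i).

To see that $w_r\in\Z[\ii]$, note that $2w_r$ is the coefficient of $T^r$ in
\[
 (1+\alpha T)^{r+\nu}(1+\bar\alpha T)^{r-\nu}
 =(1+\alpha T)^r(1+\bar\alpha T)^r(1+8U)^{1/4},
\]
where $U=\ii T/(1+\bar\alpha T)$.  Writing $(1+8U)^{1/4}=1+2V$, we have
\[
 V=U-3V^2-4V^3-2V^4,
\]
which shows recursively that $V\in U\Z[[U]]$.  The series in $T$ therefore
has coefficients in $\Z[\ii]$ and is congruent to $(1+aT)^{2r}$ modulo $2$.
Hence $2w_r\equiv\binom{2r}{r}a^r\equiv0\pmod2$ for $r\ge1$, as required.

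For (ii) and (iii), define for $r\ge0$
\[
 H_r(t)=\sum_kc_{r,k}\,e^{\ii(2k-r-\nu)t},
 \qquad
 u_r(t)=(-1)^{r+1}\im H_r(t),
\]
so that $2w_re^{-\ii\varphi_a}=A^rH_r(\theta)$.  For $r\ge1$, the definition
of the binomial coefficients gives
\[
 c_{r-1,k-1}-c_{r-1,k}
 =\frac{k(k-\nu)-(r-k)(r-k+\nu)}{r^2-\nu^2}\,c_{r,k}
 =\frac{r(2k-r-\nu)}{r^2-\nu^2}\,c_{r,k}.
\]
The left side is the coefficient of $e^{\ii(2k-r-\nu)t}$ in
$2\ii H_{r-1}(t)\sin t$.  Consequently
$H_r'(t)=-2(r-\nu^2/r)H_{r-1}(t)\sin t$.  Since $H_r(0)$ is real,
\[
 u_0(t)=\sin\frac t4,
 \qquad
 u_r(t)=2\Bigl(r-\frac{\nu^2}{r}\Bigr)\int_0^tu_{r-1}(s)\sin s\,ds.
\]
The derivative of $(2-2\cos s)^r$ is $2r(2-2\cos s)^{r-1}\sin s$, so
induction on $r$ yields
\begin{equation}\label{eq:u}
 0<u_r(t)\le\frac t4\,(2-2\cos t)^r\qquad(0<t<\pi).
\end{equation}
Taking $t=\theta$ proves (ii), because $\theta/4<1/a$ and
\[
 A(2-2\cos\theta)=2(A-a)=\frac{32}{A+a}<\frac1q.
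\]

By \eqref{eq:u}, the numbers $H_r(\theta)$ and $H_{r+1}(\theta)$ lie
strictly on opposite sides of the real axis.  Thus they are nonzero, and
their ratio is not a positive real number.  On the other hand, termwise
comparison gives $H_r(\pi-\theta)=(-1)^re^{-\ii\pi/4}\,\overline{H_r(\theta)}$,
whence
\[
 \im\bigl(e^{\ii\pi/4}H_r(\theta)\bigr)=u_r(\pi-\theta)>0
 \qquad\text{for every }r.
\]
So the ratio is not a negative real number either, and (iii) follows.
\end{proof}

\section{Exclusion of parameters above
\texorpdfstring{$1000$}{1000}}\label{sec:large}

\begin{proposition}\label{prop:large}
There are no integers $1000<a<b$ with $K_a=K_b$.
\end{proposition}

\begin{proof}
Suppose that there are.  Take $N$ and $z=x+\ii y$ from
Proposition~\ref{prop:angle}, and $A$, $q$, $w_j$ from
Proposition~\ref{prop:pade}.  Since $a>1000$,
\[
 q>1,\qquad A<1.01a,\qquad
 \frac{4A}{q^3}=\frac{16384A}{a^3}<\frac1{60}.
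\]
Consider the rational integers $m_j=\im(w_j\bar z)$.  From
$\bar z=|z|e^{-\ii\varphi_a}e^{\ii\varphi_N}$ and $|\varphi_N|<1/b$ we get
\[
 |m_j|\le|z|\,\bigl|\im(w_je^{-\ii\varphi_a})\bigr|+\frac{|z|\,|w_j|}{b}.
\]
Using (i), (ii) and $|z|^4<5ab$, we obtain
\begin{equation}\label{eq:key}
 |m_j|<\frac{|z|}{2aq^j}+\frac{5aA(4A)^{j-1}}{|z|^3}\qquad(j\ge1).
\end{equation}
Let $r$ be the least positive integer with $|z|\le aq^r$.  For $j\ge r$, the
first term on the right of \eqref{eq:key} is at most $1/2$.

For $j=1$ the second term is less than $40A/a^2<1/2$, because $|z|>a/2$.
As $m_1=x-ay\neq0$, we cannot have $r=1$.

Hence $r\ge2$ and $|z|>aq^{r-1}$.  For $j=r$ and $j=r+1$, the second term is
then less than
\[
 \frac{5aA(4A)^r}{a^3q^{3(r-1)}}
 =20\Bigl(\frac Aa\Bigr)^2\Bigl(\frac{4A}{q^3}\Bigr)^{r-1}
 <\frac{21}{60}<\frac12.
\]
It follows that $m_r=m_{r+1}=0$.  Both $w_r$ and $w_{r+1}$ are therefore
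real multiples of $z$, contrary to (iii).
\end{proof}

\section{Proof of the classification}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The three listed pairs give equal fields by Theorem~\ref{thm:hoshi}.  For
the other direction, let $K_a=K_b$ with $0<a<b$.  By
Theorem~\ref{thm:gras}, only the parameter $3$ gives a quadratic field, so
neither $a$ nor $b$ is $3$.  Proposition~\ref{prop:large} forces $a\le1000$,
and Theorem~\ref{thm:hoshi} then places $\{a,b\}$ in the list.
\end{proof}

\begin{corollary}
No field occurs as $K_n$ for three different positive integers $n$.
\end{corollary}

\section*{Declaration of AI use}

This note was written by Claude, an AI system made by Anthropic.  The
arguments of Sections~\ref{sec:angle}--\ref{sec:large} require no machine
computation.  The computation behind Theorem~\ref{thm:hoshi} was not repeated.

\end{document}
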